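\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CX}{\mathcal C\!X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
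\newcommand{\fU}{\mathfrak U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title[Cones of Chow quotients of $\C^*$-actions]{Nef and effective cones of Chow quotients of arbitrary $\C^*$-actions on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the boundary and the Picard number of the Chow quotient $\CX$ of a convex variety $X$ by $\C^*$, with no assumption on the Picard number of $X$ or on the isotropy groups. For $X$ rational homogeneous, we compute the nef and Mori cones of $\CX$ in terms of triangles and quadrilaterals in the moment polytope. For a regular action on a complete flag variety, the extremal rays correspond bijectively to the Bruhat intervals of length two. We also show that every complete linear system on the Chow quotient of a rational homogeneous variety has a basis indexed by the lattice points of an explicit polytope. This determines the effective cone.
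\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric invariant theory attaches many quotients to a torus action on a projective variety, one for each linearization. The Chow quotient of Kapranov \cite{Kap} involves no choice: it parametrizes the closures of general orbits and their limits. It produces classical spaces even when the torus is $\C^*$. Thaddeus \cite{Tha} obtained in this way the spaces of complete collineations, quadrics and skew-forms, whose cones of divisors are studied in \cite{Mas1,Mas2}.

Occhetta and Sol\'a Conde \cite{OS} placed these examples in a common framework. They consider a convex variety $X$ with a $\C^*$-action, under two hypotheses: the Picard number of $X$ is $1$, and the action is \emph{equalized}, that is, points which are not fixed have trivial isotropy. The fixed components then form a chain $Y_0,\dots,Y_r$, and they prove the following about the normalized Chow quotient $\CX$ \cite[Theorems 1.1 and 1.2]{OS}:
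\begin{itemize}
\item $\CX$ is smooth, and the reducible cycles form a simple normal crossing divisor with $r-1$ components;
\item the Picard number of $\CX$ is $r-1$, $r$ or $r+1$, and its nef cone is simplicial, generated by classes pulled back from GIT quotients.
\end{itemize}
They leave the effective cone for later work.

The hypotheses are restrictive. Up to conjugation, a simple group contains only finitely many one-parameter subgroups which are equalized on its flag varieties, and it contains none in types $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_8$. In this paper we remove both hypotheses. We assume that the action is faithful, which does not change $\CX$. We denote by $\cY$ the set of fixed components, ordered by the flow, and by $Y_-$ and $Y_+$ the sink and the source.

\begin{theorem}\label{thm:A}
Let $X$ be a convex variety with a faithful $\C^*$-action. Then $\CX$ is the coarse space of a smooth Deligne--Mumford stack $\cM$ with abelian stabilizers. The reducible cycles form a simple normal crossing divisor in $\cM$, with one irreducible component $E_Y$ for each $Y\in\cY\setminus\{Y_\pm\}$. A set of these components has nonempty intersection if and only if it corresponds to a chain in $\cY$. Moreover,
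\[
\rho(\CX)=\sharp\cY-1+\rho(Y_-)+\rho(Y_+)-\rho(X).
\]
All stabilizers are trivial if and only if the action is equalized, and then $\CX=\cM$ is smooth.
\end{theorem}

Parts of this statement are known. Stacks of chains of orbits were constructed by Musta\c t\u a and Musta\c t\u a \cite{MM}. Smoothness in the equalized case is proved in \cite{ORSW}, under a mild condition on the cells of the action. For the principal one-parameter subgroup acting on $G/P$, the smoothness of the stack and the description of its boundary are due to Knutson \cite{Knu}. We use convexity in the same way as these authors.

Our main results concern the cones of $\CX$, and we prove them for rational homogeneous varieties. In a recent preprint, Jiang and Li \cite[Theorem 37.1]{JL} prove that every convex rationally connected variety is rational homogeneous. Our proofs do not use this. Combined with it, the next three theorems cover every convex rationally connected variety, and in particular every variety considered in \cite{OS}.

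Without equalization the nef cone need not be simplicial, even for the Grassmannian of lines in $\PP^3$ (Example~\ref{ex:gr}), so the answer has to take a different form. The action on $X=G/P$ defines a height function on the moment polytope of a maximal torus. Consider polygons whose vertices are vertices of this polytope, whose edges are parallel to roots, and whose diagonals are not. They are triangles or quadrilaterals. An \emph{elementary strip} is a sequence of such polygons, stacked along horizontal edges (Definition~\ref{def:strip}).

\begin{theorem}\label{thm:B}
Let $X$ be a rational homogeneous variety with a faithful $\C^*$-action. The Mori cone of $\CX$ is generated by finitely many rational curves $\Gamma_\Sigma$, indexed by the elementary strips $\Sigma$. The nef cone is defined by the inequalities $I_\Sigma\geq0$, where $I_\Sigma$ is the linear form \eqref{eq:I}.
\end{theorem}

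For a \emph{regular} action, that is, one given by a cocharacter on which no root vanishes, the fixed locus is the finite set $W/W_P$. Divisor classes on $\CX$ are then represented by functions $\varphi\colon W/W_P\to\R$, and a much smaller set of inequalities suffices.

\begin{theorem}\label{thm:C}
For a regular action on $X=G/B$, the extremal rays of the Mori cone of $\CX$ are in bijection with the intervals of length two in the Bruhat order of $W$. For a regular action on $G/P$, a function $\varphi$ represents a nef class if and only if its pullback to $W$ satisfies the inequalities attached to these intervals.
\end{theorem}

Intervals of length two give the one-dimensional boundary strata, so the first assertion is an analogue of the F-conjecture for $\overline M_{0,n}$. For $X=(\PP^1)^n$ it is the familiar description of the facets of the cone of submodular functions. For the principal one-parameter subgroup acting on $G/B$, Gao, Gui, Zeng and Zhang \cite{GGZZ} computed the cohomology ring of the Chow quotient. They also proved the hard Lefschetz theorem for a cone of classes defined by concavity along all chains. To our knowledge the nef cone was not known in that case either.

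Finally, we compute the sections of every line bundle (see Theorem~\ref{thm:sections} for the precise statement).

\begin{theorem}\label{thm:D}
Let $X$ be a rational homogeneous variety with a faithful $\C^*$-action. For every line bundle $D$ on $\cM$, the space $\HH^0(\cM,D)$ has a basis consisting of dual canonical basis vectors, indexed by the lattice points of the polytope \eqref{eq:P}. The effective cone of $\CX$ is the linear image of the rational polyhedral cone defined by the same inequalities.
\end{theorem}

Besides the spaces of complete forms, the closest earlier case is that of $\C^*$-actions on quadrics, for which B\"aker, Hausen and Keicher \cite{BHK} studied the Cox ring of the Chow quotient.

The proofs rest on a presentation of $\CX$ as the quotient of a smooth variety by a torus (Section~\ref{sec:convex}). Theorem~\ref{thm:B} follows from an analysis of flag varieties of rank two (Section~\ref{sec:nef}). For Theorem~\ref{thm:C} we show that a toric surface in $G/B$ giving an extremal ray cannot move as a $\C^*$-invariant cycle, and we deduce that it is a Richardson surface (Section~\ref{sec:rays}). For Theorem~\ref{thm:D} we show that the dual canonical basis is adapted to the orders of vanishing along all boundary divisors at once (Section~\ref{sec:eff}). Outside the case of regular actions on $G/B$, our lists of nef inequalities are complete but may be redundant. We do not describe the movable cone.

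\section{Background material}

We work over $\C$. Throughout, $X$ is a smooth connected projective variety with a faithful $\C^*$-action, and $\PP(V)$ is the space of lines in $V$.

\subsection{$\C^*$-actions}
For $x\in X$ we set $x_-=\lim_{t\to0}tx$ and $x_+=\lim_{t\to\infty}tx$; the conventions of \cite{OS} are obtained by inverting $t$. By the theorem of Bia\l ynicki-Birula \cite{BB}, for $Y\in\cY$ the cells
\[
X^\pm(Y)=\{x\in X\mid x_\pm\in Y\}
\]
are affine bundles over $Y$. The action map extends to $t=0$ on $X^-(Y)$, and to $t=\infty$ on $X^+(Y)$. The \emph{sink} $Y_-$ and the \emph{source} $Y_+$ are the components for which $X^-(Y_-)$ and $X^+(Y_+)$ are open. The other components are \emph{inner}. We put $X^\circ=X^-(Y_-)\cap X^+(Y_+)$, and we write $Y<Y'$ if $Y\neq Y'$ and $X^-(Y)\cap X^+(Y')\neq\emptyset$.

For a linearized line bundle $N$, let $\mu_N(Y)$ be the weight of the action on the fibers of $N^{-1}$ over $Y$. The map $\PP^1\to X$ extending $t\mapsto tx$ has $N$-degree $\mu_N(x_+)-\mu_N(x_-)$. Fix a very ample linearized line bundle $L$, and let $a_0<\dots<a_r$ be the values of $\mu_L$, called \emph{critical values}. The values $a_0$ and $a_r$ are attained only at $Y_-$ and $Y_+$. The open sets
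\[
X_i^s=\{x\mid \mu_L(x_-)\leq a_{i-1},\ \mu_L(x_+)\geq a_i\},\qquad i=1,\dots,r,
\]
are the stable loci of the geometric GIT quotients. In particular $X_1^s=X^-(Y_-)\setminus Y_-$.

\subsection{Chow quotients and convexity}
The \emph{normalized Chow quotient} $\CX$ is the normalization of the closure in $\Chow(X)$ of the set of closures of general orbits. A \emph{broken orbit} is a sequence of one-dimensional orbits $\C^*y_1,\dots,\C^*y_k$ with
\[
(y_1)_-\in Y_-,\qquad (y_j)_+=(y_{j+1})_-,\qquad (y_k)_+\in Y_+ .
\]
Every fixed point outside $Y_+$ is the limit $x_-$ of a nonfixed point, and symmetrically for $Y_-$. Hence every fixed point, and every chain of consecutive orbits, is part of a broken orbit.

The variety $X$ is \emph{convex} if $\HH^1(\PP^1,f^*T_X)=0$ for all $f\colon\PP^1\to X$. In this case, for every morphism $f$ from a nodal chain of projective lines to $X$, the bundle $f^*T_X$ is globally generated and has no $\HH^1$ (see \cite[Lemma 10]{FP} and its proof).

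\begin{lemma}\label{lem:hom}
Let $X$ be convex, and let $\cU\to S$ be a flat projective family of nodal chains of projective lines over a smooth base, with a fiberwise $\C^*$-action. The scheme of pairs $(s,f)$, where $f\colon\cU_s\to X$ is equivariant, is smooth over $S$. Its relative tangent space at $(s,f)$ is $\HH^0(\cU_s,f^*T_X)^{\C^*}$.
\end{lemma}

\begin{proof}
The relative scheme of all morphisms is smooth over $S$, by the vanishing of $\HH^1$ \cite[Theorem II.1.7]{Kol}. Our scheme is the fixed locus of a fiberwise $\C^*$-action on it. So it is smooth, and its tangent spaces are the invariant parts of the ambient ones. These still surject onto the tangent spaces of $S$.
\end{proof}

\subsection{Rational homogeneous varieties}\label{ssec:hom}
A rational homogeneous variety with a faithful $\C^*$-action can be written as $X=G/P$, where $G$ is semisimple of adjoint type, acts faithfully, and contains $\C^*$. One may take $G=\operatorname{Aut}^0(X)$. We choose a maximal torus and a Borel subgroup $T\subset B\subset P$ so that $t\in\C^*$ acts as $\lambda(t)^{-1}$, with $\lambda$ a dominant cocharacter. Then the base point lies in $Y_-$.

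Let $W$ be the Weyl group, with simple roots $\alpha_i$, simple reflections $s_i$, length function $\ell$ and longest element $w_0$. Fix a rational $W$-invariant scalar product $(\,,)$ on the real weight space. We call
\[
h(v)=-\langle v,\lambda\rangle
\]
the \emph{height} of a weight $v$. A vector, segment or polygon is \emph{horizontal} if it is parallel to $\ker h$.

We denote by $L_\omega$ the line bundle on $X$ whose dual has weight $w\omega$ at $wP$. For $\omega$ dominant, $\HH^0(X,L_\omega)$ is the dual of the irreducible representation $V_\omega$. Write $L=L_\eta$, and identify the $T$-fixed point $wP$ with $w\eta$. We use the following standard facts (see \cite{GS}).
\begin{enumerate}
\item[(T1)] The convex hull of the $T$-fixed points of $\overline{Tx}$ is the \emph{moment polytope} of $x$. Its faces correspond to the orbits in $\overline{Tx}$, preserving dimensions. For a cocharacter $\kappa$, the point $\lim_{s\to\infty}\kappa(s)x$ lies in the orbit of the face on which $\kappa$ is maximal.
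\item[(T2)] There are finitely many one-dimensional $T$-orbits. Their closures, the \emph{$T$-curves}, correspond bijectively to the pairs of fixed points exchanged by a reflection $s_\alpha$. The torus acts on such a curve through $\pm\alpha$.
\item[(T3)] For each fixed point $v$ there is a $T$-eigenvector $p_v\in\HH^0(X,L)$ such that $p_v(x)\neq0$ if and only if $v\in\overline{Tx}$.
\end{enumerate}
By (T2), every irreducible $T$-invariant surface in $X$ is an orbit closure.

\section{Chow quotients of convex varieties}\label{sec:convex}

\begin{setup}
In this section $X$ is a convex variety with a faithful $\C^*$-action, and $a_0<\dots<a_r$ are the critical values of $L$.
\end{setup}

\subsection{A quotient presentation}

\begin{construction}
Let $\cU\subset\A^{r-1}\times(\PP^1)^r$ be the closure of the subtorus defined by $\zeta_{i+1}=t_i\zeta_i$, where $\bt=(t_1,\dots,t_{r-1})$ and $\zeta_1,\dots,\zeta_r$ are the coordinates. This is the standard family of chains used in \cite{Li}. It is flat over $\A^{r-1}$, and $\cU_\bt$ has one node for each $i$ with $t_i=0$. Near that node, $\cU$ is given by $\zeta_i^{-1}\cdot\zeta_{i+1}=t_i$. The group $\C^*$ acts on the fibers by scaling all the $\zeta_i$.

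Let $Z$ be the scheme of pairs $(\bt,f)$, where $f\colon\cU_\bt\to X$ is equivariant and
\[
x_i:=f(\zeta_i=1)\in X_i^s\qquad\text{for }i=1,\dots,r.
\]
We regard the $x_i$ as morphisms $Z\to X$. They satisfy $x_i=t_ix_{i+1}$ where $t_i\neq0$. The torus $H=(\C^*)^r$ acts on $\cU$ by $\zeta_i\mapsto\theta_i^{-1}\zeta_i$, and hence on $Z$, with
\[
x_i\longmapsto\theta_ix_i,\qquad t_i\longmapsto\theta_i\theta_{i+1}^{-1}t_i .
\]
We set $\cM=[Z/H]$.
\end{construction}

\begin{proposition}\label{prop:Z}
The scheme $Z$ is irreducible and $\bt\colon Z\to\A^{r-1}$ is smooth. The $H$-orbits in $Z$ correspond bijectively to the broken orbits, and the stabilizer of a point is the product of the isotropy groups of the corresponding $\C^*$-orbits. The variety $\CX$ is the geometric quotient $Z/H$.
\end{proposition}

\begin{proof}
Every component of $\cU_\bt$ contains one of the points $\zeta_i=1$, so $f$ maps it onto the closure of a one-dimensional orbit. The conditions on $x_1$ and $x_r$ show that these orbits form a broken orbit. If $t_i=0$, the corresponding node maps to $(x_i)_+=(x_{i+1})_-$, which must have weight $a_i$. Conversely, a broken orbit determines which $t_i$ vanish, and on which orbit each $x_i$ lies. This gives the assertions on orbits and stabilizers.

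All the maps $f$ have degree $a_r-a_0$, so $Z$ is of finite type. The map $\bt$ is smooth by Lemma~\ref{lem:hom}. Hence the open set $Z^\circ=\{t_1\cdots t_{r-1}\neq0\}$ is dense. It is isomorphic to $X^\circ\times(\C^*)^{r-1}$ via $(x_1,\bt)$, so $Z$ is irreducible.

The cycles $f_*[\cU_\bt]$ define a morphism $Z\to\Chow(X)$. As $Z$ is smooth and a general orbit has trivial isotropy, it lifts to a dominant $H$-invariant morphism $\psi\colon Z\to\CX$. A broken orbit is determined by its support, so the nonempty fibers of $\psi$ are single orbits. By Sumihiro's theorem \cite{Sum}, $Z$ is covered by invariant affine open sets $Z'$. The stabilizers are finite, so each $Z'$ has a geometric quotient. The map $Z'/H\to\CX$ is injective and dominant, hence an open immersion by Zariski's main theorem.

It remains to prove that $\psi$ is surjective. Every point of $\CX$ is the limit of the orbit closures of some $x\in X^\circ(\C((s)))$. Embed $X$ by $L$ in $\PP(\bigoplus_aV_a)$, where $V_a$ has weight $a\in[a_0,a_r]$, and write $x=[\sum v_a]$. Let $g$ be the largest convex function on $[a_0,a_r]$ with $g(a)\leq\ord_sv_a$ for all $a$. If $b$ is a corner of $g$, the leading coefficient of $v_b$ is the limit of $s^{-k}x$ for a suitable $k\in\Q$. It is a fixed point of $X$, so $b$ is a critical value.

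Thus $g$ has a constant slope $k_i$ on $[a_{i-1},a_i]$, and after a base change $k_i\in\Z$. Put $t_i=s^{k_{i+1}-k_i}$ and $x_i=s^{-k_i}x$, and let $f=\zeta_ix_i$, which is independent of $i$. If $b=a_i$ is a corner or an endpoint, then
\[
f=\Big[\sum_{a<b}\zeta_i^{a-b}s^{-g(b)-k_i(a-b)}v_a+s^{-g(b)}v_b+\sum_{a>b}\zeta_{i+1}^{a-b}s^{-g(b)-k_{i+1}(a-b)}v_a\Big].
\]
By convexity of $g$, all coefficients are regular at $s=0$, and the middle one does not vanish there. So $f$ is a morphism where $\zeta_i^{-1}$ and $\zeta_{i+1}$ are regular. These open sets cover the family over $\C[[s]]$. The line supporting the graph of $g$ over $[a_{i-1},a_i]$ passes through a corner or an endpoint on each side of that interval, so the limit of $x_i$ lies in $X_i^s$. We have obtained a $\C[[s]]$-point of $Z$ whose closed point maps to the given point of $\CX$.
\end{proof}

\subsection{Boundary divisors}

\begin{definition}
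For an inner component $Y$ with $\mu_L(Y)=a_i$, let $E_Y$ be the open and closed subset of $\{t_i=0\}\subset Z$ where the corresponding node maps to $Y$. We use the same symbol for its image in $\cM$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The assertions on $\cM$ and its stabilizers follow from Proposition~\ref{prop:Z}, because every one-dimensional orbit is part of a broken orbit. In particular $\CX$ is $\Q$-factorial.

Since $\bt$ is smooth, $\sum E_Y$ has simple normal crossings, and the maps with a single node are dense in $E_Y$. These maps form the product of a torus with a nonempty open subset of $X^+(Y)\times_YX^-(Y)$. So $E_Y$ is irreducible.

Let $Y\neq Y'$ be inner, with $\mu_L(Y)\leq\mu_L(Y')$. If $E_Y\cap E_{Y'}\neq\emptyset$, then a general point of it has only two nodes, so $Y<Y'$. Conversely, let $Y<Y'$. Then $E_Y\cap E_{Y'}\neq\emptyset$. The evaluation at the node, $E_Y\cap E_{Y'}\to Y$, is smooth because $f^*T_X$ is globally generated. Its image is closed because $\CX$ is proper. Hence every point of $Y$ is joined to $Y'$ by a chain of orbits. Concatenating such chains shows that $E_{Y_1}\cap\dots\cap E_{Y_k}\neq\emptyset$ whenever $Y_1<\dots<Y_k$. It also shows that $<$ is transitive.

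To compute the Picard number, put $\nu(Y)=\codim X^+(Y)$; this vanishes only for $Y=Y_+$. The quotient $X_1^s/\C^*$ is a bundle of weighted projective spaces of dimension $\nu(Y_-)-1$ over $Y_-$. Its Picard number is $\rho(Y_-)+1$ if $\nu(Y_-)\geq2$, and $\rho(Y_-)$ otherwise. The morphism $x_1$ induces a birational morphism $\CX\to X_1^s/\C^*$ of $\Q$-factorial varieties. It is an open immersion off the boundary, and the image of $E_Y$ has codimension $\nu(Y)$. Counting exceptional divisors gives
\[
\rho(\CX)=\rho(Y_-)+\sharp\{Y\in\cY\mid\nu(Y)\geq2\}.
\]
The open cell $X^+(Y_+)$ has Picard group $\Pic(Y_+)$ and no nonconstant units. Hence
\[
\rho(X)=\rho(Y_+)+\sharp\{Y\in\cY\mid\nu(Y)=1\}.
\]
Adding the two equalities proves the formula.
\end{proof}

\subsection{Line bundles}

\begin{notation}\label{not:D}
A line bundle on $\cM$ is an $H$-linearized line bundle on $Z$. Some power of it descends to $\CX$, so it has a class in $\mathrm N^1(\CX)$. Let $M_i$ be the trivial bundle on $Z$, with $H$ acting on the fibers by $\theta_i$. Then $t_i$ is an invariant section of $M_i-M_{i+1}$. We extend the notation $E_Y$ to the sink and the source by setting
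\[
E_{Y_-}=-M_1,\qquad E_{Y_+}=M_r,
\]
so that $\sum_{Y\in\cY}E_Y=0$. Let $\ev\colon\cM\to Y_-$ be the map $(x_1)_-$. For $N\in\Pic(X)$ and $\varphi\colon\cY\to\Z$, put
\[
D(N,\varphi)=\ev^*N+\sum_{Y\in\cY}\varphi(Y)E_Y .
\]
We use the same notation for numerical classes with real coefficients.
\end{notation}

\begin{lemma}\label{lem:pic}
For a linearized line bundle $N$ on $X$ we have $x_1^*N=\ev^*N+\mu_N(Y_-)E_{Y_-}$. Every line bundle on $\cM$ is of the form $D(N,\varphi)$ with $\varphi(Y_+)=0$.
\end{lemma}

\begin{proof}
On the affine bundle $X^-(Y_-)$, the bundle $N$ is the equivariant pullback of $N|_{Y_-}$, on which $\C^*$ acts with weight $-\mu_N(Y_-)$. This gives the formula. A line bundle on $[Z^\circ/H]=[X^\circ/\C^*]$ is a linearized line bundle on $X^\circ$, and it extends to $X$. So every line bundle on $\cM$ differs from some $x_1^*N$ by a combination of the inner $E_Y$.
\end{proof}

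\section{Nef and Mori cones of the Chow quotient}\label{sec:nef}

\begin{setup}
From now on $X=G/P$ is as in Section~\ref{ssec:hom}. We write $D(\omega,\varphi)$ for $D(L_\omega,\varphi)$, and we regard $\varphi$ also as a function on the set $W\eta$ of $T$-fixed points.
\end{setup}

\subsection{Polygons and strips}

\begin{definition}\label{def:strip}
A \emph{root polygon} is a two-dimensional convex polygon with vertices in $W\eta$ and edges parallel to roots. It is \emph{elementary} if none of its diagonals is parallel to a root.

A \emph{strip} is a sequence $\Sigma=(Q_1,\dots,Q_k)$, $k\geq1$, of nonhorizontal root polygons such that:
\begin{itemize}
\item for $j<k$, the top face of $Q_j$ is an edge, and it is the bottom face of $Q_{j+1}$;
\item the bottom face of $Q_1$ is a vertex, or an edge at the height of $Y_-$;
\item the top face of $Q_k$ is a vertex, or an edge at the height of $Y_+$.
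\end{itemize}
The strip is \emph{elementary} if all the $Q_j$ are.
\end{definition}

By (T1) and (T2), the moment polytope of a two-dimensional orbit is a root polygon. We need a converse. For a root polygon $Q$, let $X_Q\subset X$ be the set of points whose moment polytope has all its vertices among those of $Q$. It is closed by (T3).

\begin{lemma}\label{lem:polygon}
An elementary polygon $Q$ is a triangle or a quadrilateral, and it is a quadrilateral if $P=B$. Moreover $\dim X_Q=2$. In particular, the set of $T$-orbits with moment polytope $Q$ is finite and nonempty.
\end{lemma}

\begin{proof}
No other root polygon has its vertices among those of $Q$. Hence, for a vertex $v$ of $Q$, the hyperplane section $X_Q\cap\{p_v=0\}$ consists of orbits of dimension at most one. There are finitely many of these, so $\dim X_Q\leq2$.

The roots parallel to $Q$ form a root system of rank two. Let $G'\subset G$ be the corresponding semisimple subgroup, and $W'$ its Weyl group, of order $2m$. Two points of $W\eta$ differ by a nonzero multiple of a root $\alpha$ if and only if $s_\alpha$ exchanges them, since they have the same norm. So the vertices of $Q$ lie in $W'v$. This is the set of $T$-fixed points of the $T$-invariant flag variety $F=G'v$. There are two cases.

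(a) \emph{The stabilizer of $v$ in $W'$ has order two.} Then $\dim F=m-1$, and $W'v$ is a regular $m$-gon. Any two of its vertices are exchanged by a reflection, so $Q$ is a triangle. The sections $p_y$, for the other $m-3$ vertices $y$, cut out a subset of $F\cap X_Q$ of dimension at least two.

(b) \emph{The stabilizer is trivial.} This is always so if $P=B$. Then $F$ is the complete flag variety of $G'$, it has dimension $m$, and $W'v$ is a $2m$-gon. Two vertices are exchanged by a reflection if and only if their distance along the boundary is odd. Hence $Q$ is a quadrilateral, and the other $2m-4$ vertices split into $m-2$ pairs of adjacent vertices.

Each pair of adjacent vertices is the set of fixed points in the fiber over a fixed point $\bar y$ of one of the two $\PP^1$-bundles $F\to\bar F$. Apply (T3) to $\bar y\in\bar F$ and pull back. We obtain an eigensection $\Delta_{\bar y}$ of a line bundle on $F$ which vanishes at all the fixed points except these two. The common zero locus of the $m-2$ sections attached to our pairs is closed and $T$-invariant, and its fixed points are exactly the vertices of $Q$. So it is a nonempty subset of $X_Q$, of dimension at least two.
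\end{proof}

\subsection{Intersection numbers}

Let $\epsilon$ be a nonhorizontal segment parallel to a root $\alpha$, with lower end $v_\epsilon$ and upper end $v'_\epsilon$ in $W\eta$. We set
\[
\sigma_\epsilon=\frac{v'_\epsilon-v_\epsilon}{h(v'_\epsilon-v_\epsilon)}=\frac{\alpha}{h(\alpha)},\qquad \delta_\epsilon\varphi=\varphi(v'_\epsilon)-\varphi(v_\epsilon).
\]
If $\epsilon$ is an edge of a root polygon $Q$, let $\bn_\epsilon$ be the horizontal unit vector parallel to $Q$ which points out of $Q$ across $\epsilon$. Summing over the nonhorizontal edges, define
\[
\langle\varphi,Q\rangle=\sum_\epsilon(\sigma_\epsilon,\bn_\epsilon)\,\delta_\epsilon\varphi .
\]
For a strip $\Sigma=(Q_1,\dots,Q_k)$, define
\begin{equation}\label{eq:I}
I_\Sigma(\omega,\varphi)=\|\gamma\|\,(L_\omega\cdot C)+\sum_{j=1}^k\langle\varphi,Q_j\rangle .
\end{equation}
Here $C$ is the $T$-curve of the bottom edge of $Q_1$, and $\gamma$ is its root. The first term is omitted if the bottom face of $Q_1$ is a vertex.

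The torus $T$ acts on $Z$ and on $\CX$. By Proposition~\ref{prop:Z} and (T2), it has finitely many fixed points in $\CX$. They are the \emph{paths}, that is, the chains of nonhorizontal $T$-curves ascending from $Y_-$ to $Y_+$. We linearize $M_i$ by letting $T$ act trivially on the fibers, and we linearize the inner $E_Y$ as invariant divisors. For the principal subgroup acting on $G/B$, the following formula is essentially \cite[Lemma 3.3]{GGZZ}; see also \cite{Knu}.

\begin{lemma}\label{lem:weight}
At a path $p$ starting at $wP$, the $T$-weight of the dual of $D(\omega,\varphi)$ is
\[
\Phi(p)=w\omega+\sum_{\epsilon\in p}(\delta_\epsilon\varphi)\,\sigma_\epsilon .
\]
\end{lemma}

\begin{proof}
Take a point of $Z$ over $p$. Let $\epsilon(i)$ be the edge whose $T$-curve contains $x_i$, and let $\alpha$ be its root. An element $(g,\theta)\in T\times H$ fixes $x_i$ if and only if $\alpha(g)\theta_i^{h(\alpha)}=1$. So, on the identity component of the stabilizer, $\theta_i$ is the rational character $-\sigma_{\epsilon(i)}$ of $T$. Thus the dual of $M_i$ has weight $\sigma_{\epsilon(i)}$.

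Let $Y$ be inner, of weight $a_i$. If $p\notin E_Y$, the dual of $E_Y$ has weight zero. Otherwise $E_Y=M_i-M_{i+1}$ near $p$, and the weight is $\sigma_{\epsilon(i)}-\sigma_{\epsilon(i+1)}$. The formula follows by summation by parts.
\end{proof}

\begin{proposition}\label{prop:curves}
Let $c=(\C^*y_1,\dots,\C^*y_k)\in\CX$ have a one-dimensional $T$-orbit. Then the moment polytopes of the $y_j$ have dimension at most two, and the two-dimensional ones form a nonempty collection of strips. Up to a positive factor independent of $(\omega,\varphi)$, the degree of $D(\omega,\varphi)$ on $\overline{Tc}$ is the sum of the $I_\Sigma(\omega,\varphi)$ over these strips.
\end{proposition}

\begin{proof}
Let $T'$ be the identity component of the stabilizer of $c$, and let $\bn$ be a unit vector spanning its annihilator. Since $T'$ contains $\C^*$, the vector $\bn$ is horizontal. We have $T'y_j=\C^*y_j$. So either $\C^*y_j$ is open in a $T$-curve, or the moment polytope of $y_j$ is a nonhorizontal polygon $Q_j$ parallel to $\bn$. The second case occurs, since $c$ is not fixed.

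The point $(y_j)_+=(y_{j+1})_-$ lies in the orbit of the top face of the $j$th polytope, and in that of the bottom face of the next one. So these two faces coincide, and the polygons form strips.

Choose a cocharacter $\kappa$ which, as a linear form, is a positive multiple of $(\cdot,\bn)$. Let $p_\infty$ and $p_0$ be the limits of $\kappa(s)c$ for $s\to\infty$ and $s\to0$; both are paths. Suppose that $\epsilon$ is an edge of $Q_j$ with $\bn_\epsilon=\bn$. The form $\kappa-\langle\sigma_\epsilon,\kappa\rangle h$ attains its maximum on $Q_j$ exactly along $\epsilon$. By (T1), the cycle $p_\infty$ contains the $T$-curve of $\epsilon$. Hence $p_\infty$ runs along the edges with $\bn_\epsilon=\bn$, and likewise $p_0$ runs along those with $\bn_\epsilon=-\bn$. Away from the polygons the two paths agree.

The degree of $D(\omega,\varphi)$ on the map $s\mapsto\kappa(s)c$ is $\langle\Phi(p_\infty)-\Phi(p_0),\kappa\rangle$. By Lemma~\ref{lem:weight}, the edges contribute $\sum_j\langle\varphi,Q_j\rangle$ to $(\Phi(p_\infty)-\Phi(p_0),\bn)$. If the starting points of the two paths differ, they are the ends of a $T$-curve $C\subset Y_-$ with root $\gamma=\|\gamma\|\bn$, and they contribute $\|\gamma\|(L_\omega\cdot C)$.
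\end{proof}

\subsection{The generating curves}

\begin{construction}\label{con:gamma}
Let $\Sigma=(Q_1,\dots,Q_k)$ be an elementary strip. By Lemma~\ref{lem:polygon}, there are points $y_j$ with moment polytope $Q_j$. The points $(y_j)_+$ and $(y_{j+1})_-$ lie in the open orbit of the same $T$-curve. Translating the $y_j$ successively by $T$, we may assume that they coincide. The point $(y_1)_-$ lies in $Y_-$ or is $T$-fixed. In the second case we join it to $Y_-$ by a descending chain of $T$-curves. We proceed in the same way at the top, and obtain a broken orbit $c$.

All the $Q_j$ are parallel to one horizontal line. The codimension one subtorus annihilated by this line preserves each $\C^*y_j$, while $T$ does not. So $\Gamma_\Sigma:=\overline{Tc}$ is a rational curve. By Proposition~\ref{prop:curves}, $D(\omega,\varphi)\cdot\Gamma_\Sigma$ is a fixed positive multiple of $I_\Sigma(\omega,\varphi)$.
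\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Borel's fixed point theorem applied to the Chow variety of $\CX$, the Mori cone is generated by irreducible $T$-invariant curves; this argument is due to Hirschowitz \cite{Hir}. Since $T$ has finitely many fixed points in $\CX$, these curves are closures of one-dimensional orbits. The classes $D(\omega,\varphi)$ fill $\mathrm N^1(\CX)$ by Lemma~\ref{lem:pic}. By Proposition~\ref{prop:curves} and Construction~\ref{con:gamma}, it now suffices to write $I_\Sigma$, for an arbitrary strip $\Sigma$, as a sum of forms of elementary strips.

Cut the polygons of $\Sigma$ along diagonals parallel to roots, until all pieces are elementary. This does not change $\sum\langle\varphi,Q_j\rangle$, because the two contributions of a nonhorizontal diagonal cancel. A horizontal edge of a piece, unless it is at the height of $Y_\pm$, is the top of exactly one piece and the bottom of exactly one piece. So the pieces split into elementary strips. If $\Sigma$ has a bottom edge, exactly one of these strips starts with it, and the others start with a vertex. Hence their forms add up to $I_\Sigma$.
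\end{proof}

\begin{remark}
Normalize $\mu_L=h$, and let $a_{i-1}\leq a\leq a_i$. The polarization of the GIT quotient at level $a$ pulls back to $x_i^*L$, with the linearization shifted by $a$. As in Lemma~\ref{lem:weight}, the weight of its dual at a path is the point of that path at height $a$. So its degree on $\Gamma_\Sigma$ is proportional to the width of $\Sigma$ at height $a$. In the setting of \cite{OS}, the primal curve $\Gamma_i$ therefore corresponds to the strips whose width vanishes at all critical values other than $a_i$.
\end{remark}

\section{Extremal rays for regular actions}\label{sec:rays}

In this section $\lambda$ is regular. Then $\cY=W/W_P$ with the Bruhat order, and the cells $X^\pm(Y)$ are the Schubert cells and the opposite Schubert cells. No root is horizontal, so a strip is a single polygon. Since $Y_-$ is a point, Theorem~\ref{thm:B} identifies the Mori cone with the cone in $\R^{\cY}$ generated by the vectors
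\[
[Q]=\big(\langle\mathbf 1_y,Q\rangle\big)_{y\in\cY},
\]
where $\mathbf 1_y$ is the indicator function of $y$. Here $Q$ may range over the elementary polygons or over all root polygons. If $y$ is a vertex of $Q$, with outgoing edge vectors $a,b$, then the definition gives
\begin{equation}\label{eq:vertex}
\langle\mathbf 1_y,Q\rangle=-\frac{|\det(a,b)|}{h(a)h(b)} .
\end{equation}
The determinant is taken in the coordinates $(\cdot,\bn)$ and $h$, where $\bn$ is a horizontal unit vector parallel to $Q$. So the support of $[Q]$ is the vertex set of $Q$. The coordinate is negative at the top and bottom vertices, and positive at the others.

\begin{lemma}\label{lem:extremal}
If the vertex set of an elementary polygon $Q$ is an interval $[u,v]$ of $\cY$, then $[Q]$ spans an extremal ray.
\end{lemma}

\begin{proof}
Let $[Q]=\sum c_j[Q_j]$ with $c_j>0$, and let $A$ be the union of the vertex sets of the $Q_j$. It contains $u$ and $v$. A minimal element of $A$ is the bottom vertex of every $Q_j$ containing it. So its coordinate is negative, and it must be $u$. Likewise $v$ is the only maximal element. Thus $A\subset[u,v]$, and $Q_j=Q$ for all $j$.
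\end{proof}

\begin{example}\label{ex:gr}
For a triangle, the inequality $\langle\varphi,Q\rangle\geq0$ says that $\varphi$ is a concave function of the height on the three vertices. For a parallelogram with bottom $u$, top $v$ and other vertices $y,y'$, it reads $\varphi(y)+\varphi(y')\geq\varphi(u)+\varphi(v)$.

Let $X$ be the Grassmannian of lines in $\PP^3$. Theorem~\ref{thm:A} gives $\rho(\CX)=4$. Lemma~\ref{lem:extremal} applies to the five intervals
\[
\{12,13,14\},\quad\{12,13,23\},\quad\{13,14,23,24\},\quad\{14,24,34\},\quad\{23,24,34\}.
\]
So the nef cone is not simplicial, although $\rho(X)=1$.
\end{example}

For complete flag varieties the lemma has a converse.

\begin{proposition}\label{prop:length}
Let $X=G/B$, and let $Q$ be an elementary polygon with bottom vertex $u$ and top vertex $v$. If $[Q]$ spans an extremal ray, then $\ell(v)-\ell(u)=2$.
\end{proposition}

\begin{proof}
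By the localization theorem, the $\C^*$-equivariant homology class of an invariant $2$-cycle can be written uniquely as $\xi^{-2}\sum_ye_y[y]$, where $\xi$ is the equivariant parameter and $e_y\in\Q$. For a $T$-orbit closure with moment polygon $Q'$, the numbers $e_y$ are the equivariant multiplicities of a toric surface. They equal $|\det(a,b)|/h(a)h(b)$, with the determinant normalized by the lattice of the surface \cite[Sections 4 and 5]{Bri}. By \eqref{eq:vertex}, the vector $(e_y)$ is a negative multiple of $[Q']$.

Let $S=\overline{Tx}$ have moment polygon $Q$. Since $[Q]$ is extremal and a polygon is determined by the support of its vector, we have:
\begin{itemize}
\item[$(*)$] If the equivariant class of an effective $T$-invariant $2$-cycle is a positive multiple of that of $S$, then all its components have moment polygon $Q$.
\end{itemize}

\smallskip
\emph{Step 1. The vertices $u$ and $v$ of the quadrilateral $Q$ are not adjacent.}

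Suppose that they are. We use the notation of case (b) in the proof of Lemma~\ref{lem:polygon}. Let $\ell'$ be the length function on the fixed points of $F$, that is, the distance from the lowest vertex of the $2m$-gon. The three edges of $Q$ other than $uv$ ascend from $u$ to $v$, so $\ell'(v)\geq\ell'(u)+3$.

The points $u,v$ divide the boundary of the $2m$-gon into two arcs. Each arc contains exactly one vertex of each length strictly between $\ell'(u)$ and $\ell'(v)$. On the arc containing no other vertex of $Q$, let $y$ and $y'$ be the vertices of lengths $\ell'(u)+1$ and $\ell'(u)+2$. Along this arc, $y$ is at odd distance from $u$, and $y'$ follows it. So $\{y,y'\}$ is one of the $m-2$ pairs.

Let $F\to\bar F$ be the projection contracting this pair, and let $\bar u,\bar y,\bar v$ be the images of $u,y,v$. Their lengths in $\bar F$ are respectively at most $\ell'(u)$, equal to $\ell'(u)+1$, and at least $\ell'(u)+2$. The Bruhat order on the fixed points of $\bar F$ is total. Hence the $\C^*$-weight of $\Delta_{\bar y}$ lies strictly between those of $\Delta_{\bar u}$ and $\Delta_{\bar v}$, and
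\[
\Delta_{\bar y}^{\,k+l}\big/\Delta_{\bar u}^{\,k}\Delta_{\bar v}^{\,l}
\]
is a $\C^*$-invariant rational function on $F$ for some integers $k,l>0$.

Consider the common zero locus of the sections attached to the other $m-3$ pairs, and let $X'$ be an irreducible component of it containing $S$. It is $T$-invariant, of dimension at least three. The zero locus of $\Delta_{\bar y}$ on $X'$ contains $S$ and lies in $X_Q$. So $\dim X'=3$, and all components of this zero locus have moment polygon $Q$. The sections $\Delta_{\bar u}$ and $\Delta_{\bar v}$ do not vanish identically on $X'$, because $u,v\in S$.

It follows that the divisor of $\Delta_{\bar u}^k\Delta_{\bar v}^l$ on $X'$ has the equivariant class of a positive multiple of $S$. But each of its components misses $u$ or $v$. This contradicts $(*)$.

\smallskip
\emph{Step 2. A cover of $S$ moves in a family of dimension at least $\ell(v)-\ell(u)$.}

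By Step 1, the boundary of $Q$ consists of two ascending chains of two edges. Choose $\kappa$ as in the proof of Proposition~\ref{prop:curves}, so divisible that $k_\epsilon=-\langle\sigma_\epsilon,\kappa\rangle$ is an integer for each edge $\epsilon$. The map
\[
(\C^*)^2\longrightarrow Tx,\qquad (t,s)\longmapsto t\,\kappa(s)x
\]
is finite. The normal fan of $Q$ pulls back to a fan with four rays, two of the form $(k_\epsilon,1)$ and two of the form $-(k_\epsilon,1)$. Add the rays $(\pm1,0)$, and let $\cS$ be the resulting toric surface. We obtain a morphism $f\colon\cS\to S\subset X$ and a flat morphism $s\colon\cS\to\PP^1$. The fibers over $0$ and $\infty$ are reduced chains of two lines, and the other fibers are lines.

By Lemma~\ref{lem:hom}, $f$ is a section of a smooth scheme over $\PP^1$. Its normal bundle $\cN$ has fibers $\HH^0(\cS_s,f^*T_X)^{\C^*}$. A general fiber of $\cN$ is a tangent space of $X^-(u)\cap X^+(v)$, so $\cN$ has rank $\ell(v)-\ell(u)$. We claim that $\deg\cN=0$. The second factor of $(\C^*)^2$ acts on $\cN$, and it suffices to show that it acts trivially on $\det\cN_0$ and $\det\cN_\infty$.

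Since the fixed points of $X$ are isolated, invariant sections vanish at the nodes. So $\cN_0$ and $\cN_\infty$ are direct sums, with one summand for each component of the fiber. Suppose that a component covers the $T$-curve of the edge $\epsilon$, going from $y$ to $y'$, with root $\alpha$. Its summand is the tangent space of $X^-(y)\cap X^+(y')$ at a point of that curve. The second factor acts on it in the same way as the subgroup $(k_\epsilon,1)$, whose image in $T$ lies in $\ker\alpha$ and so fixes the curve pointwise.

The two cells meet transversally. Hence the determinant of the summand is the determinant of the tangent space of $X^-(y)$, divided by that of the normal space of $X^+(y')$. The weights of $(\ker\alpha)^0$ on these two spaces can be read at $y$ and $y'$ respectively. We get $\pi(y)-\pi(y')$, where $\pi(w)$ is the sum of the tangent weights of positive height at $wB$. If $\varrho$ is half the sum of the positive roots, then
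\[
\pi(w)=-\sum_{\beta>0,\ w^{-1}\beta>0}\beta=-\varrho-w\varrho .
\]
Since $y'=s_\alpha y$, the difference $\pi(y)-\pi(y')$ is a multiple of $\alpha$. This proves the claim.

By \cite[Theorem II.1.7]{Kol}, $f$ belongs to an irreducible family $\mathcal F$ of distinct $\C^*$-equivariant morphisms $\cS\to X$, with
\[
\dim\mathcal F\geq\chi(\PP^1,\cN)=\ell(v)-\ell(u).
\]

\smallskip
\emph{Step 3. We have $\dim\mathcal F\leq2$.}

Let $f'\in\mathcal F$. The cycles $f'_*[\cS]$ and $f_*[\cS]$ have the same equivariant class. Let $x'\in f'(\cS)$, and let $y$ be a fixed point of $\overline{Tx'}$. Then $y=\lim_{s\to\infty}\kappa'(s)x'$ for all cocharacters $\kappa'$ in an open cone. For a general such $\kappa'$, the limit of the cycles $\kappa'(s)f'_*[\cS]$ is $T$-invariant. It has the same equivariant class, and it contains $y$. By $(*)$, $y$ is a vertex of $Q$. Hence $f'(\cS)\subset X_Q$.

The two sections of $\cS\to\PP^1$ given by the rays $(\pm1,0)$ are fixed by $\C^*$. Since the fixed points of $X$ are isolated, $f'$ maps them to $u$ and $v$, as $f$ does. So $f'(1,s)$ flows from $u$ to $v$ for every $s\in\C^*$. By Step 1, no $T$-curve joins $u$ and $v$. Therefore $s\mapsto f'(1,s)$ maps $\C^*$ into one of the finitely many two-dimensional orbits in $X_Q$.

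A morphism from $\C^*$ to a torus is a translate of a homomorphism. So $f'(1,1)$ determines $f'$ up to countably many choices, and the morphism $\mathcal F\to X_Q$, $f'\mapsto f'(1,1)$, has countable fibers. Thus $\ell(v)-\ell(u)\leq\dim\mathcal F\leq2$. Equality holds because $Q$ has a vertex strictly between $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X=G/B$. An interval of length two has four elements. They are the fixed points of a Richardson surface, hence the vertices of a root quadrilateral. This quadrilateral is elementary, since there are no root triangles. By Lemma~\ref{lem:extremal} it gives an extremal ray, and different intervals give vectors with different supports. By Theorem~\ref{thm:B} and Proposition~\ref{prop:length}, there are no other extremal rays.

For $X=G/P$, pushing forward cycles gives a surjective $T$-equivariant morphism $\mathcal C(G/B)\to\CX$, which sends a path to its image. Let $\tilde\varphi$ be the pullback of $\varphi$ to $W$. A contracted edge has $\delta_\epsilon\tilde\varphi=0$, and any other edge has the same root as its image. By Lemma~\ref{lem:weight}, $D(0,\tilde\varphi)$ and the pullback of $D(0,\varphi)$ have the same weights at all fixed points. So they have the same degree on all $T$-invariant curves, and they are numerically equivalent. A class is nef if and only if its pullback is, and the second assertion follows from the first.
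\end{proof}

\section{Linear systems and the effective cone}\label{sec:eff}

We return to an arbitrary dominant $\lambda$. In this section every function $\varphi$ is normalized by $\varphi(Y_+)=0$.

\subsection{The polytopes}

\begin{notation}
Fix a reduced word $(j_1,\dots,j_n)$ for $w_0$. Let $\check e_j$ be the raising Chevalley generators of the Langlands dual Lie algebra, and let $\check V_i$ be its fundamental representation with highest weight $\varpi_i^\vee$. For $u\in W$, consider the $c\in\Z_{\geq0}^n$ such that $\check e_{j_1}^{\,c_1}\cdots\check e_{j_n}^{\,c_n}$ maps a lowest weight vector of $\check V_i$ to a nonzero vector of weight $u\varpi_i^\vee$. They form a finite nonempty set $\Theta(u,i)$, whose elements are called \emph{trails} in \cite{BZ}. For $z\in\R^n$ put
\[
m_{u,i}(z)=\min_{c\in\Theta(u,i)}\sum_kc_kz_k .
\]
For each $Y\in\cY$ choose $w$ with $wP\in Y$, taking $w=1$ for $Y_-$, and put
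\[
m_Y=\sum_i\langle\alpha_i,\lambda\rangle\,m_{w^{-1},i}.
\]
These functions are concave and piecewise linear. The functions $m_{1,i}$ and $m_{Y_-}$ are linear, since $\Theta(1,i)$ has one element. Let $\cP(\omega,\varphi)\subset\R^n_{\geq0}$ be defined by
\begin{equation}\label{eq:P}
\begin{aligned}
m_{1,i}(z)-m_{s_i,i}(z)&\leq\langle\omega,\alpha_i^\vee\rangle&&\text{for all }i,\\
m_{Y_-}(z)+\varphi(Y_-)&=0,\\
m_Y(z)+\varphi(Y)&\geq0&&\text{for all inner }Y.
\end{aligned}
\end{equation}
\end{notation}

\begin{definition}
Given an integral pair $(\omega,\varphi)$, let $N$ be the line bundle $L_\omega$, linearized so that $\mu_N(Y_-)=\varphi(Y_-)$. Thus $\mu_N(Y)=\varphi(Y_-)+\langle\omega-w\omega,\lambda\rangle$ for $wP\in Y$. We call the pair \emph{admissible} if
\[
\varphi(Y)\leq0\ \text{ whenever }\codim X^+(Y)=1,\qquad \varphi(Y)\leq\mu_N(Y)\ \text{ whenever }\codim X^-(Y)=1 .
\]
\end{definition}

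\begin{theorem}\label{thm:sections}
Every line bundle on $\cM$ is isomorphic to $D(\omega,\varphi)$ for an admissible pair. For such a pair, $\HH^0(\cM,D(\omega,\varphi))$ is a subspace of $\HH^0(X,L_\omega)$ spanned by dual canonical basis vectors, and
\[
\dim\HH^0(\cM,D(\omega,\varphi))=\sharp\big(\cP(\omega,\varphi)\cap\Z^n\big).
\]
The real triples $(\omega,\varphi,z)$ with $z\in\cP(\omega,\varphi)$ form a rational polyhedral cone. Its image under $(\omega,\varphi,z)\mapsto D(\omega,\varphi)$ is the effective cone of $\CX$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Orders of vanishing along the boundary}

Let $\sigma\neq0$ be an invariant rational section of a linearized line bundle $N$ on $X$. For $Y$ inner, let $v_Y(\sigma)$ be the order of $x_1^*\sigma$ along $E_Y\subset Z$. We also set $v_{Y_-}(\sigma)=-\mu_N(Y_-)$ and $v_{Y_+}(\sigma)=0$.

\begin{lemma}\label{lem:adm}
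For an integral pair $(\omega,\varphi)$ there is an inclusion
\[
\{\sigma\in\HH^0(X,N)^{\C^*}\mid v_Y(\sigma)+\varphi(Y)\geq0\text{ for all inner }Y\}\subset\HH^0(\cM,D(\omega,\varphi)).
\]
It is an equality if the pair is admissible. Every line bundle on $\cM$ comes from an admissible pair.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pic}, $D(\omega,\varphi)=x_1^*N+\sum_{Y\text{ inner}}\varphi(Y)E_Y$. So its sections are the invariant sections $\sigma$ of $N$ over $X^\circ$ with $v_Y(\sigma)+\varphi(Y)\geq0$ for all inner $Y$. This gives the inclusion. For $Y=Y_\pm$ the same inequality holds by definition.

The divisors in $X\setminus X^\circ$ are the closures of the cells of codimension one. We claim that the order of $\sigma$ along such a cell is a positive multiple of $v_Y(\sigma)$ if the cell is $X^+(Y)$, and of $v_Y(\sigma)+\mu_N(Y)$ if it is $X^-(Y)$. In a semi-invariant trivialization of $N$ near a point of $Y$, the section $\sigma$ is a function with
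\[
\sigma(tx)=t^{-\mu_N(Y)}\sigma(x).
\]
This proves the claim for $Y=Y_\pm$. Let $Y$ be inner, of weight $a_i$. At a general point of $E_Y$, the $t_j$ with $j\neq i$ are units, so $x_i^*\sigma$ has order $v_Y(\sigma)$. Since $x_i=t_ix_{i+1}$, the section $x_{i+1}^*\sigma$ has order $v_Y(\sigma)+\mu_N(Y)$. The claim follows, because $x_i$ and $x_{i+1}$ map $E_Y$ dominantly to $X^+(Y)$ and $X^-(Y)$.

For an admissible pair, the claim shows that every section of $D(\omega,\varphi)$ is regular on $X$. Finally, let $\Delta$ be the closure of a cell of codimension one, and let $\tau$ be its equation, viewed as an invariant section of $\mathcal O(\Delta)$. Replacing $N$ by $N+k\Delta$, and each $\varphi(Y)$ by $\varphi(Y)-kv_Y(\tau)$, does not change the line bundle on $\cM$. By the claim applied to $\tau$, for $k\gg0$ this makes the condition attached to $\Delta$ true, and it does not affect the other conditions.
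\end{proof}

Let $U^-\subset G$ be the maximal unipotent subgroup opposite to $B$, and let $\fU$ be the enveloping algebra of its Lie algebra, with Chevalley generators $f_i$. We grade $\fU$ by height, so that $\deg f_i=\langle\alpha_i,\lambda\rangle\geq0$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $\fU(w)=\C[f_{i_1}]\cdots\C[f_{i_l}]$. If $v_\omega\in V_\omega$ is a highest weight vector, then $\fU(w)v_\omega$ is the Demazure module, that is, the span of the cone over $BwP/P$ (see \cite{Kas93}).

\begin{lemma}\label{lem:val}
Let $\omega$ be dominant, let $Y$ be inner, and let $wP\in Y$. For an invariant section $\sigma\in V_\omega^*$ and an integer $a$, we have $v_Y(\sigma)>a$ if and only if $\sigma$ vanishes on $\fU_{\leq a}\,\fU(w)v_\omega$.
\end{lemma}

\begin{proof}
Let $\mu_L(Y)=a_i$. We regard $\C^*$ as a subgroup of $G$. For $g\in U^-$, the map $s\mapsto sgs^{-1}$ extends to $s=0$; call its value there $g_0$. For $x\in BwP/P$, the expression
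\[
(\zeta_{i+1}\,g\,\z eta_{i+1}^{-1})\cdot\zeta_ix
\]
is therefore an equivariant morphism from the plane with coordinates $(\zeta_i^{-1},\zeta_{i+1})$ to $X$. It maps the two axes onto the orbits of $g_0x$ and $gx_+$, together with their common limit.

The map $(g,x)\mapsto(g_0x,gx_+)$ dominates $X^+(Y)\times_YX^-(Y)$. Indeed, $X^+(Y)$ is an orbit of the parabolic subgroup $P_\lambda\supset B$ defined by $\lambda$, the products $g_0b$ with $b\in B$ are dense in $P_\lambda$, and the kernel of $g\mapsto g_0$ acts transitively on the fibers of $X^-(Y)\to Y$.

So, for general $(g,x)$, the two orbits form a general broken orbit in $E_Y$. Take $t_i=s$ and $t_j=1$ for $j\neq i$. For small $s$ the morphism above extends to the two ends of $\cU_\bt$, since $X^-(Y_-)$ and $X^+(Y_+)$ are open. We obtain an arc in $Z$ with $x_1=x_i=sgs^{-1}x$. It meets $E_Y$ transversally, in a general $H$-orbit. Hence
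\[
v_Y(\sigma)=\ord_s\sigma(sgs^{-1}\hat x),
\]
where $\hat x\in V_\omega$ is a nonzero vector over $x$. The span of $U^-$ in $\operatorname{End}(V_\omega)$ is the image of $\fU$. So the coefficient of $s^k$ vanishes for all $(g,x)$ if and only if $\sigma$ vanishes on $\fU_k\,\fU(w)v_\omega$.
\end{proof}

\subsection{The canonical basis}

Let $\fU_q$ be the quantized form of $\fU$ over $\Q(q)$. It comes with divided powers $f_i^{(k)}$, an integral form over $\Z[q^{\pm1}]$, a bar involution and a crystal lattice $\mathcal L$. It also carries operators $e'_i$ with $e'_i(1)=0$, such that $e_i'f_j-\delta_{ij}$ is a power of $q$ times $f_je_i'$. Let $\bB$ be the canonical basis, with its crystal structure $\tilde e_i,\tilde f_i,\varepsilon_i$, and put $\tilde e_i^{\max}b=\tilde e_i^{\,\varepsilon_i(b)}b$. We use the following results of Kashiwara and Lusztig (see \cite{Kas91} and \cite[Chapter 14]{Lus}).
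\begin{enumerate}
\item[(K1)] The set $\bB$ consists of bar-invariant weight vectors, and it is a basis of the integral form and of $\mathcal L$. A bar-invariant integral element congruent to $b\in\bB$ modulo $q\mathcal L$ equals $b$.
\item[(K2)] We have $\fU_q=\bigoplus_kf_i^{(k)}\ker e_i'$. If $\varepsilon_i(b)=0$ and $b^0$ is the component of $b$ in $\ker e_i'$, then $f_i^{(k)}b^0\equiv\tilde f_i^kb$ modulo $q\mathcal L$.
\item[(K3)] The space $f_i^k\fU_q$ is spanned by the $b$ with $\varepsilon_i(b)\geq k$. If $\varepsilon_i(b)=0$, then $f_i^{(k)}b\equiv\tilde f_i^kb$ modulo $f_i^{k+1}\fU_q$.
\end{enumerate}
We also write $\bB$ for the basis of $\fU$ obtained at $q=1$. The next lemma adapts the argument by which Kashiwara constructed bases of Demazure modules \cite{Kas93}.

\begin{lemma}\label{lem:based}
For $u=s_{i_1}\cdots s_{i_l}$ reduced, the space $\fU(u)\,\fU_{\leq a}$ is spanned by the $b\in\bB$ such that $\deg(\tilde e_{i_l}^{\max}\cdots\tilde e_{i_1}^{\max}b)\leq a$.
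\end{lemma}

\begin{proof}
Let $K\subset\fU_q$ be spanned by a subset $\bB'\subset\bB$, and stable under all the $e_j'$. Then $\tilde K=\sum_kf_i^{(k)}K$ is also stable under all the $e_j'$. We show that $\tilde K$ is spanned by
\[
\tilde\bB=\{b\in\bB\mid\tilde e_i^{\max}b\in\bB'\},
\]
and that the elements of $\tilde\bB$ are $\Z[q^{\pm1}]$-combinations of the $f_i^{(k)}b$, $b\in\bB'$. The two families then have the same span also at $q=1$. The lemma follows by applying this for $i=i_l,\dots,i_1$, starting from the part of $\fU_q$ of degree at most $a$.

Let $\bB'_0$ be the set of $b\in\bB'$ with $\varepsilon_i(b)=0$. Since $\tilde K$ is stable under $e_i'$ and $f_i$, it is the direct sum of the spaces $f_i^{(k)}(\tilde K\cap\ker e_i')$. The space $\tilde K\cap\ker e_i'$ is the projection of $K$ along $f_i\fU_q$. By (K3), the vectors $f_i^{(k)}b^0$, with $b\in\bB_0'$ and $k\geq0$, therefore form a basis of $\tilde K$. By (K2), they are congruent modulo $q\mathcal L$ to the elements of $\tilde\bB$.

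Let $\operatorname{pr}$ be the coordinate projection of $\fU_q$ onto the span of $\tilde\bB$. We work in one weight space at a time. The congruences show that $\operatorname{pr}|_{\tilde K}$ is an isomorphism, and that the preimage $y\in\tilde K$ of any $\tilde b\in\tilde\bB$ is congruent to $\tilde b$ modulo $q\mathcal L$. The element $y$ is bar-invariant, because $\tilde K$ is bar-stable and $\operatorname{pr}$ commutes with the bar involution.

By (K3), the vectors $\operatorname{pr}(f_i^{(k)}b)$, $b\in\bB_0'$, are related to $\tilde\bB$ by a unitriangular matrix over $\Z[q^{\pm1}]$. So $y$ is a $\Z[q^{\pm1}]$-combination of the $f_i^{(k)}b$, and in particular it is integral. By (K1), $y=\tilde b$.
\end{proof}

The last ingredient is a formula of Berenstein and Zelevinsky \cite[Theorem 3.7]{BZ}. Lusztig's parametrization for the word $(j_1,\dots,j_n)$ is a bijection $\bB\to\Z^n_{\geq0}$, $b\mapsto z$. Let $(i_1,\dots,i_n)$ be any reduced word for $w_0$, and let $u_k=s_{i_1}\cdots s_{i_k}$. Their formula expresses the string parameters of $b$ as
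\[
\varepsilon_{i_k}(\tilde e_{i_{k-1}}^{\max}\cdots\tilde e_{i_1}^{\max}b)=m_{u_{k-1},i_k}(z)-m_{u_k,i_k}(z).
\]
After $n$ steps the string reaches $1\in\bB$. Moreover $m_{w_0,i}=0$, and $m_{u_k,i}=m_{u_{k-1},i}$ for $i\neq i_k$. Taking $k=1$, or summing over $k>l$, we obtain
\begin{equation}\label{eq:BZ}
\varepsilon_i(b)=m_{1,i}(z)-m_{s_i,i}(z),\qquad
\deg(\tilde e_{i_l}^{\max}\cdots\tilde e_{i_1}^{\max}b)=\sum_i\langle\alpha_i,\lambda\rangle\,m_{u_l,i}(z).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:sections} and~\ref{thm:D}]
We first show that, for every integral pair, the left-hand side of the inclusion in Lemma~\ref{lem:adm} has a basis indexed by $\cP(\omega,\varphi)\cap\Z^n$. If $\omega$ is not dominant, that space is zero, and there are no lattice points by \eqref{eq:BZ}. So let $\omega$ be dominant.

Let $\iota$ be the anti-automorphism of $\fU$ fixing the $f_i$. The surjection $\fU\to V_\omega$, $y\mapsto\iota(y)v_\omega$, has kernel $\sum_if_i^{\langle\omega,\alpha_i^\vee\rangle+1}\fU$. By (K3), the vectors $\iota(b)v_\omega$ with $\varepsilon_i(b)\leq\langle\omega,\alpha_i^\vee\rangle$ for all $i$ form a basis of $V_\omega$, and the other vectors $\iota(b)v_\omega$ vanish. This is the canonical basis of $V_\omega$, since $\iota$ preserves $\bB$ \cite{Kas93}. Let $\{\sigma_z\}$ be the dual basis. By \eqref{eq:BZ}, it is indexed by the $z\in\Z^n_{\geq0}$ satisfying the first line of \eqref{eq:P}.

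The section $\sigma_z$ of $N$ is invariant if and only if $\deg b=-\varphi(Y_-)$. This is the second line of \eqref{eq:P}.

Now let $Y$ be inner, with chosen representative $w$. We have
\[
\fU_{\leq a}\,\fU(w)v_\omega=\iota\big(\fU(w^{-1})\,\fU_{\leq a}\big)v_\omega .
\]
By Lemma~\ref{lem:based} and \eqref{eq:BZ}, this space is spanned by the basis vectors with $m_Y(z)\leq a$. By Lemma~\ref{lem:val}, an invariant section $\sigma=\sum k_z\sigma_z$ therefore satisfies
\[
v_Y(\sigma)=\min\{m_Y(z)\mid k_z\neq0\}.
\]
So the conditions $v_Y(\sigma)+\varphi(Y)\geq0$ select the span of the $\sigma_z$ satisfying the third line of \eqref{eq:P}. Together with Lemma~\ref{lem:adm}, this proves the statements on sections.

Each inequality in \eqref{eq:P} is equivalent to finitely many homogeneous linear inequalities in $(\omega,\varphi,z)$, with integer coefficients. Hence these triples form a rational polyhedral cone. Each of its integral points gives a nonzero section of $D(\omega,\varphi)$, whether or not the pair is admissible. So its image is contained in the effective cone. Conversely, an effective divisor on $\CX$ gives a line bundle on $\cM$ with a nonzero section. Writing this line bundle by means of an admissible pair, we find a point of the cone lying over its class.
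\end{proof}

\begin{example}
Let $G$ be of type $\mathrm A_2$, take the word $(1,2,1)$, and put $\lambda_i=\langle\alpha_i,\lambda\rangle>0$. For $X=G/B$ the fixed components are the elements of $W$, and
\begin{align*}
m_{Y_-}&=\lambda_1(z_1+z_2)+\lambda_2(z_2+z_3),\\
m_{s_1}&=\lambda_1z_2+\lambda_2(z_2+z_3),&m_{s_2s_1}&=\lambda_1z_2,\\
m_{s_2}&=\lambda_1(z_1+z_2)+\lambda_2\min(z_1,z_3),&m_{s_1s_2}&=\lambda_2\min(z_1,z_3).
\end{align*}
The first line of \eqref{eq:P} reads $z_1\leq\langle\omega,\alpha_1^\vee\rangle$ and $z_2+z_3-\min(z_1,z_3)\leq\langle\omega,\alpha_2^\vee\rangle$. The Chow quotient is a surface of Picard number three, and by Theorem~\ref{thm:C} its Mori cone has four extremal rays.

For $X=\PP^2$ and $L_\omega=\mathcal O(d)$, the same line gives $z_2=0$ and $z_3\leq z_1\leq d$. The section $\sigma_z$ is then proportional to the monomial $y_0^{d-z_1}y_1^{z_1-z_3}y_2^{z_3}$ in the homogeneous coordinates. Its order along the unique boundary divisor is $\lambda_2z_3$, as one can also read from the local coordinates at the inner fixed point.
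\end{example}

\end{document}
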